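\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bFS}{\beta_{\mathrm{FS}}}

\begin{document}

\title[A short proof of symmetry breaking]
{A short proof of symmetry breaking for the second-order Caffarelli-Kohn-Nirenberg type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 35J30, 26D10, 35B06}
\thanks{{\em Key words and phrases.} Caffarelli-Kohn-Nirenberg inequalities; Symmetry breaking; Felli-Schneider curve}

\begin{abstract}
Deng and Tian proved that the best constant in
\[
\int_{\R^N}|x|^{-\beta}|\mathrm{div}(|x|^\alpha\nabla u)|^2\dd x
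\ge \mathcal S\left(\int_{\R^N}|x|^\beta|u|^p\dd x\right)^{\frac2p},
\quad p=\frac{2(N+\beta)}{N-4+2\alpha-\beta},
\]
is smaller than the best constant for radial functions when $N\ge5$, $\alpha>0$ and
$-N+\sqrt{N^2+\alpha^2+2(N-2)\alpha}<\beta<\frac{N}{N-2}\alpha$.
Their proof rests on the classification of the radial extremals. We give a short, self-contained proof which uses neither the uniqueness nor the form of these extremals. If $U$ is any radial minimizer, differentiating its equation once shows that the quotient decreases in the direction $|x|^{\frac{\alpha-\beta}{2}}\partial_{x_1}U$.
\end{abstract}

\maketitle

\section{{\bfseries Introduction}}

\subsection{Motivation}
The first-order inequality of Caffarelli, Kohn and Nirenberg \cite{CKN84}, (CKN) for short, can be written for $N\geq 3$ as
\[
\int_{\R^N}|x|^\alpha|\nabla u|^2\dd x\ge C\left(\int_{\R^N}|x|^\beta|u|^q\dd x\right)^{\frac2q},
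\quad q=\frac{2(N+\beta)}{N-2+\alpha},
\]
where $\alpha>2-N$ and $\alpha-2\le\beta\le\frac{N}{N-2}\alpha$. Catrina and Wang \cite{CW01} discovered that its extremals need not be radial. Felli and Schneider \cite{FS03} showed that symmetry is broken above the curve
\begin{equation}\label{FS}
\bFS(\alpha):=-N+\sqrt{N^2+\alpha^2+2(N-2)\alpha},\quad\alpha>0,
\end{equation}
and Dolbeault, Esteban and Loss \cite{DEL16} proved that this curve is optimal.

Higher-order (CKN) inequalities are due to Lin \cite{Li86}, and partial symmetry breaking results for the weighted biharmonic operator can be found in \cite{CM11,CC16}. Deng and Tian \cite{DT23} introduced the second-order inequality studied below and proved that its symmetry is broken above the same curve \eqref{FS}. They conjectured symmetry for the remaining parameters and proved it for $\alpha\le0$ in \cite{DT24}. A proof of the conjecture is announced in the preprint \cite{New26}, which credits the curve to Deng and Tian. (We have seen only excerpts of \cite{New26} and use nothing from it.)

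The symmetry breaking proof in \cite{DT23} first identifies the radial extremals. For this it invokes a uniqueness theorem for homoclinic solutions of a fourth-order equation \cite[Theorem 2.2]{BM12}, which goes back to Amick and Toland \cite{AT92}. It then evaluates the second variation on an explicit solution of a linearized system. Our purpose is to show that the uniqueness theorem and the explicit solutions are both unnecessary.

\subsection{Problem setup and main result}
Assume that
\begin{equation}\label{range}
N\ge5,\quad \alpha>2-N,\quad \alpha-2<\beta\le\frac{N}{N-2}\alpha,
\end{equation}
and put $p=\frac{2(N+\beta)}{N-4+2\alpha-\beta}$. Let $\mathcal D^{2,2}_{\alpha,\beta}(\R^N)$ be the completion of $C_0^\infty(\R^N)$ for the norm whose square is the numerator in
\begin{equation}\label{defS}
\mathcal S:=\inf_{u\in\mathcal D^{2,2}_{\alpha,\beta}(\R^N)\setminus\{0\}}
\frac{\int_{\R^N}|x|^{-\beta}|\mathrm{div}(|x|^\alpha\nabla u)|^2\dd x}
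{\left(\int_{\R^N}|x|^\beta|u|^p\dd x\right)^{2/p}},
\end{equation}
and let $\mathcal S_r$ be the same infimum over radial functions. We prove the main result of Deng and Tian \cite[Theorem 1.6]{DT23}, together with the endpoint $\beta=\frac{N}{N-2}\alpha$.

\begin{theorem}\label{main}
Let $N\ge5$, $\alpha>0$ and $\bFS(\alpha)<\beta\le\frac{N}{N-2}\alpha$. Then $0<\mathcal S<\mathcal S_r$. In particular, no extremal function for $\mathcal S$ is radial.
\end{theorem}

These hypotheses imply \eqref{range}, because
\begin{equation}\label{FS2}
(N+\bFS(\alpha))^2=(N-2+\alpha)^2+4(N-1).
\end{equation}

The idea is the following. In the variable $s=|x|^{(2+\beta-\alpha)/2}$, a radial minimizer $U$ solves an unweighted equation in the generally non-integer dimension $M=\frac{2(N+\beta)}{2+\beta-\alpha}$, as observed in \cite{DT23}. Whatever $U$ is, $\partial_sU$ then solves the linearized equation with angular eigenvalue $M-1$. The energy increases with the angular eigenvalue, and $\beta>\bFS(\alpha)$ says exactly that the sphere $\mathbb S^{N-1}$ offers a smaller one, after rescaling. We carry this out on the cylinder, where all operators have constant coefficients. The only outside facts needed are standard properties of Sobolev spaces and the Brezis-Lieb lemma.

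\begin{remark}
Several ingredients are borrowed. The passage to the cylinder and the perturbation by a first spherical harmonic come from \cite{CW01,FS03}; see \cite{CM11,BM12,DT23} for the fourth-order setting. Testing with the derivative of a radial solution is a known device for second-order equations, see Aftalion and Pacella \cite{AP04}. Amadori and Gladiali \cite{AG19} use it in a non-integer dimension for the H\'enon problem, and theirs is the closest precedent for our argument. The compactness proof in Lemma \ref{exist} is the usual one based on \cite{BL83}, and the truncated weight in Lemma \ref{key} follows Agmon \cite{Ag82}. For the explicit extremal, our test function is a multiple of the function $Z_1$ of \cite{DT23}. The gain is that identity \eqref{inter} produces it without any knowledge of $U$.
\end{remark}

\subsection{Structure of this paper}
Section \ref{sec2} rewrites \eqref{defS} on the cylinder, which also gives $\mathcal S>0$. Section \ref{sec3} shows that $\mathcal S_r$ is attained. Section \ref{sec4} constructs the test function and proves Theorem \ref{main}.

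\section{{\bfseries The second-order (CKN) type inequality on the cylinder}}\label{sec2}

Assume \eqref{range} from now on, and set
\[
a=\frac{N-4+2\alpha-\beta}{2},\qquad b=\frac{N+\beta}{2},\qquad \delta=\frac{b-a}{2}.
\]
Then $a+b=N-2+\alpha$, and \eqref{range} gives
\[
0<a<b,\qquad 2<p=\frac{2b}{a}\le\frac{2N}{N-4}.
\]
We equip $\mathcal C=\R\times\mathbb S^{N-1}$ with the measure $\mathrm dt\dd\sigma$, where $\sigma$ is the uniform probability measure on the sphere. Define
\[
L=-\partial_t^2-\Delta_{\mathbb S^{N-1}}+ab,\qquad
E(\Phi)=\|L\Phi\|_2^2+(b-a)^2\|\partial_t\Phi\|_2^2 .
\]
Since $ab>0$, $\sqrt E$ is an equivalent norm on $H^2(\mathcal C)$.

\begin{lemma}\label{cyl}
The substitution $u(x)=|x|^{-a}\Phi(t,\theta)$, with $t=-\ln|x|$ and $\theta=x/|x|$, identifies $\mathcal D^{2,2}_{\alpha,\beta}(\R^N)$ with $H^2(\mathcal C)$, and its radial elements with $H^2(\R)$. The quotient in \eqref{defS} becomes $|\mathbb S^{N-1}|^{1-2/p}E(\Phi)/\|\Phi\|_p^2$. Moreover, $\mathcal S>0$.
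\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(\R^N)$. Then $\Phi$ vanishes near $t=-\infty$, and $\Phi$ and its derivatives are $O(e^{-at})$ as $t\to+\infty$. Hence $\Phi\in H^2(\mathcal C)$. In polar coordinates,
\[
\mathrm{div}(|x|^\alpha\nabla u)
=|x|^{\alpha-2}\big(\partial_t^2-(a+b)\partial_t+\Delta_{\mathbb S^{N-1}}\big)(e^{at}\Phi)
=-|x|^{\alpha-2-a}\big(L\Phi+(b-a)\partial_t\Phi\big).
\]
The operator $\partial_t$ is skew-symmetric and commutes with the symmetric operator $L$, so $L\Phi$ is orthogonal to $\partial_t\Phi$ in $L^2(\mathcal C)$. Since $2(\alpha-2-a)-\beta=\beta-ap=-N$, we get
\[
\int_{\R^N}|x|^{-\beta}|\mathrm{div}(|x|^\alpha\nabla u)|^2\dd x=|\mathbb S^{N-1}|\,E(\Phi),
\qquad
\int_{\R^N}|x|^\beta|u|^p\dd x=|\mathbb S^{N-1}|\,\|\Phi\|_p^p .
\]
The functions $\Phi$ so obtained include $C_0^\infty(\mathcal C)$, which is dense in $H^2(\mathcal C)$. All assertions now follow from the Sobolev embedding $H^2(\mathcal C)\hookrightarrow L^p(\mathcal C)$, valid for $2\le p\le\frac{2N}{N-4}$.
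\end{proof}

If $-\Delta_{\mathbb S^{N-1}}Y=\lambda Y$, $\int Y^2\dd\sigma=1$ and $f\in H^2(\R)$, an integration by parts gives
\begin{equation}\label{Q}
E(fY)=Q_\lambda(f):=\int_\R\Big[(f'')^2+(a^2+b^2+2\lambda)(f')^2+(ab+\lambda)^2f^2\Big]\dd t .
\end{equation}
We use $Q_\lambda$ for all real $\lambda\ge0$. For $f\ne0$, it is strictly increasing in $\lambda$.

Write $D=\mathrm d/\mathrm dt$ and $P_{a,b}=(a^2-D^2)(b^2-D^2)$. Comparing coefficients, we see that $Q_0$ is the quadratic form of $P_{a,b}$, and that $Q_{\lambda_*}$ is the quadratic form of $P_{a+\delta,b+\delta}$, where
\begin{equation}\label{lstar}
\lambda_*:=(a+\delta)(b+\delta)-ab=b^2-\frac{(a+b)^2}{4}=\frac{(N+\beta)^2-(N-2+\alpha)^2}{4}.
\end{equation}

\section{{\bfseries Existence of a radial extremal}}\label{sec3}

\begin{lemma}\label{exist}
The infimum $m=\inf_{f\in H^2(\R)\setminus\{0\}}Q_0(f)/\|f\|_p^2$ is attained by a function $\varphi\in H^5(\R)$ satisfying
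\begin{equation}\label{EL}
P_{a,b}\,\varphi=|\varphi|^{p-2}\varphi .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{cyl}, $m>0$. Take $f_n$ with $\|f_n\|_p=1$ and $Q_0(f_n)\to m$. This sequence is bounded in $H^2(\R)$ and $1\le\|f_n\|_\infty^{p-2}\|f_n\|_2^2$, so after translations we may assume $\inf_n|f_n(0)|>0$. A subsequence converges, weakly in $H^2(\R)$ and locally uniformly, to some $f\neq0$. Put $\tau=\|f\|_p^p\in(0,1]$.

The Brezis-Lieb lemma \cite{BL83} states that $\|f_n\|_p^p-\|f_n-f\|_p^p\to\|f\|_p^p$ whenever $f_n$ is bounded in $L^p$ and converges to $f$ almost everywhere. Also, weak convergence gives $Q_0(f_n)=Q_0(f)+Q_0(f_n-f)+o(1)$. Therefore
\[
m\ge Q_0(f)+m(1-\tau)^{2/p}\ge m\big(\tau^{2/p}+(1-\tau)^{2/p}\big).
\]
As $p>2$, this forces $\tau=1$ and $Q_0(f)=m$. The Euler-Lagrange equation for $\varphi=m^{1/(p-2)}f$ is \eqref{EL}. Its right-hand side lies in $H^1(\R)$, so $\varphi\in H^5(\R)$ by the Fourier transform.
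\end{proof}

\section{{\bfseries Symmetry breaking}}\label{sec4}

With $\varphi$ as in Lemma \ref{exist}, define
\[
\psi=e^{\delta t}(\varphi'+a\varphi),\qquad V=(p-1)|\varphi|^{p-2}.
\]
The function $V$ is bounded and tends to $0$ at infinity. Also $\psi\ne0$, since no nonzero multiple of $e^{-at}$ belongs to $L^2(\R)$.

\begin{lemma}\label{key}
We have $\psi\in H^2(\R)$ and $Q_{\lambda_*}(\psi)=\int_\R V\psi^2\dd t$.
\end{lemma}

\begin{proof}
We differentiate the equation by applying $e^{\delta t}(D+2b-a)$ to both sides of \eqref{EL}. Since $2b-a=(p-1)a$, the right-hand side becomes $V\psi$. On the left we use $e^{\delta t}D=(D-\delta)e^{\delta t}$ and $b-a=2\delta$:
\begin{equation}\label{inter}
\begin{aligned}
&e^{\delta t}(D+2b-a)(D-b)(D+b)(D-a)(D+a)\varphi\\
&\qquad=(D+b+\delta)(D-b-\delta)(D+a+\delta)(D-a-\delta)\psi .
\end{aligned}
\end{equation}
Thus
\begin{equation}\label{lin}
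P_{a+\delta,b+\delta}\,\psi=V\psi .
\end{equation}
It now suffices to show that $\psi\in L^2(\R)$. Indeed, \eqref{lin} and the Fourier transform then give $\psi\in H^4(\R)$, and the lemma follows on multiplying \eqref{lin} by $\psi$ and integrating.

Let $\chi_n=\min\{1,ne^{-\delta t}\}$, so that $|\chi_n'|\le\delta\chi_n$ and $\chi_ne^{\delta t}\le n$. If $e^{-\delta t}g\in H^2(\R)$ and $k>\delta$, we may integrate by parts without boundary terms:
\[
\int_\R\chi_n^2\,g\,(k^2g-g'')\dd t
=\int_\R\Big[\big((\chi_ng)'\big)^2+\big(k^2\chi_n^2-(\chi_n')^2\big)g^2\Big]\dd t
\ge(k^2-\delta^2)\|\chi_ng\|_2^2 .
\]
By the Cauchy-Schwarz inequality, $(k^2-\delta^2)\|\chi_ng\|_2\le\|\chi_n(k^2-D^2)g\|_2$. Since $e^{-\delta t}\psi\in H^4(\R)$, we can apply this twice, with $k=a+\delta$ and with $k=b+\delta$. In both cases $k^2-\delta^2\ge ab$. Choosing $T$ such that $V\le\frac12(ab)^2$ on $[T,\infty)$, we obtain from \eqref{lin}
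\[
(ab)^2\|\chi_n\psi\|_2\le\|\chi_nV\psi\|_2\le\tfrac12(ab)^2\|\chi_n\psi\|_2+\|V\psi\|_{L^2(-\infty,T)}.
\]
The last term is finite and does not depend on $n$. Hence $\|\chi_n\psi\|_2$ is bounded in $n$, and $\psi\in L^2(\R)$ by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{FS2} and \eqref{lstar}, the hypothesis $\beta>\bFS(\alpha)$ means that $N-1<\lambda_*$. The monotonicity of $Q_\lambda$ and Lemma \ref{key} give
\begin{equation}\label{neg}
Q_{N-1}(\psi)<Q_{\lambda_*}(\psi)=\int_\R V\psi^2\dd t .
\end{equation}
Let $Y=\sqrt N\,\theta_1$. Then $\int Y\dd\sigma=0$, $\int Y^2\dd\sigma=1$ and $-\Delta_{\mathbb S^{N-1}}Y=(N-1)Y$. Put $\Phi_\varepsilon=\varphi+\varepsilon\psi Y\in H^2(\mathcal C)$. By \eqref{EL}, $I:=Q_0(\varphi)$ equals $\|\varphi\|_p^p$, so $m=I^{1-2/p}$. From \eqref{Q} and the orthogonality of $1$ and $Y$,
\[
E(\Phi_\varepsilon)=I+\varepsilon^2Q_{N-1}(\psi).
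\]
Since $p>2$, the function $\varepsilon\mapsto\|\Phi_\varepsilon\|_p^p$ is of class $C^2$, and
\[
\|\Phi_\varepsilon\|_p^p=I+\frac p2\,\varepsilon^2\int_\R V\psi^2\dd t+o(\varepsilon^2).
\]
Consequently
\[
\frac{E(\Phi_\varepsilon)}{\|\Phi_\varepsilon\|_p^2}
=m\left[1+\frac{\varepsilon^2}{I}\Big(Q_{N-1}(\psi)-\int_\R V\psi^2\dd t\Big)+o(\varepsilon^2)\right],
\]
which by \eqref{neg} is less than $m$ for small $\varepsilon\ne0$. Lemma \ref{cyl} now yields
\[
0<\mathcal S<|\mathbb S^{N-1}|^{1-2/p}\,m=\mathcal S_r .
\]
The quotient of a radial function is at least $\mathcal S_r$, so no radial function attains $\mathcal S$. \qed

\end{document}
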